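\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OOO}{\mathcal O}
\newcommand{\CCC}{\mathcal C}
\newcommand{\GGG}{\mathcal G}
\newcommand{\SSS}{\mathcal S}
\newcommand{\UUU}{\mathcal U}
\newcommand{\Pol}{\mathcal P_2(X)}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rt}{^{\mathrm{rt}}}

\begin{document}

\title[All double plane models of a supersingular $K3$ surface]
{All double plane models of the supersingular $K3$ surface with Artin invariant $1$ in characteristic $5$}
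\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J28, 14G17, 11E12}

\begin{abstract}
The Fermat sextic double plane $X$ in characteristic $5$ is the supersingular $K3$ surface with Artin invariant $1$. Shimada found the $65$ projective models of degree $2$ of $X$ whose polarization has intersection number at most $5$ with the Fermat polarization. We remove this bound. The projective models of degree $2$ are parametrized by triples of vectors in Niemeier lattices, and there are more than $1000$ of them. Their equations are exactly those obtained from the Fermat sextic by repeatedly passing from one discriminant of a biquadratic form to the other. Six repetitions always suffice, and five do not.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be an algebraic closure of $\F_5$, and let $X$ be the double cover of $\P^2_k$ branched along
$$B_F:\ x_0^6+x_1^6+x_2^6=0 .$$
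This is the unique supersingular $K3$ surface over $k$ with Artin invariant $1$~\cite{Ogus}. Let $\Pol$ be the set of polarizations of degree $2$, that is, of nef classes $h\in\NS(X)$ with $h^2=2$ whose linear system has no fixed component. Each $h\in \Pol$ presents $X$ as the minimal resolution of a double plane branched along a sextic $B_h$. Two polarizations lie in the same $\Aut(X)$-orbit exactly when their sextics are projectively equivalent. We write $h_F$ for the polarization belonging to $B_F$.

Shimada~\cite[Theorem 1.1]{Shimada} showed by computer that the $146{,}945{,}851$ polarizations with $h\cdot h_F\le 5$ fall into $65$ classes. For each class he gave the equation, the singularities, the order of the automorphism group and the Galois conjugate. In this paper we treat the whole of $\Pol$.

\medskip
We first describe the operation that produces the equations. A plane sextic $f=0$ is \emph{simple} if $w^2=f$ has at worst rational double points. Let $x=(x_0,x_1,x_2)$ and $y=(y_0,y_1,y_2)$, and consider
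\begin{equation}\label{eq:F}
F=Q(x,y)+2\sum_{i=1}^m w_i\,\ell_i(x,y)\qquad (m=0,1,2),
\end{equation}
where $Q$ has bidegree $(2,2)$ and the $\ell_i$ are bilinear. Let $\Delta_1F$ be the determinant of $F$ as a quadratic form in $(y,w)$, and let $\Delta_2F$ be its determinant as a quadratic form in $(x,w)$. These are sextic forms in $x$ and in $y$, respectively. Two simple sextics are \emph{linked} if they are projectively equivalent to $\Delta_1F=0$ and $\Delta_2F=0$ for some $F$. For $m=0$ this is Verra's construction~\cite{Verra}. For $m=1$ it relates the two projections of a Wehler surface~\cite{Wehler}, and for $m=2$ it is a quadratic Cremona transformation.

\begin{theorem}\label{thm:main}
For a simple sextic $B$ over $k$, the following are equivalent.
\begin{itemize}
\item[(i)] $B$ is projectively equivalent to $B_h$ for some $h\in\Pol$.
\item[(ii)] $B$ is joined to $B_F$ by a chain of links.
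\item[(iii)] $B$ is joined to $B_F$ by a chain of at most six links.
\end{itemize}
The number six is optimal: it is needed for a curve $B_h$ whose only singular point is of type $D_{18}$.
\end{theorem}

Next we parametrize the classes. A \emph{triad} $(N;v_1,v_2,v_3)$ consists of a Niemeier lattice $N$ (possibly the Leech lattice) and three vectors of $N$ with
$$v_i^2=4,\qquad v_i\cdot v_j=-1\quad(i\ne j).$$
An isomorphism of triads is an isometry that matches the vectors up to a cyclic permutation. A triad is \emph{admissible} if no root $r\in N$ has $r\cdot v_1=r\cdot v_2=r\cdot v_3=1$. Let $W_h$ be the Weyl group of the $ADE$-type of $B_h$.

\begin{theorem}\label{thm:triads}
There is a bijection from $\Pol/\Aut(X)$ to the set of isomorphism classes of admissible triads. If $h$ corresponds to $(N;v_1,v_2,v_3)$, then the following hold.
\begin{itemize}
\item[(1)] The $ADE$-type of $B_h$ is the type of the roots of $N$ orthogonal to all $v_i$.
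\item[(2)] $\Aut(X,h)\cong\{\pm1\}\times \Aut(N;v_1,v_2,v_3)/W_h$.
\item[(3)] The $\mathrm{Gal}(\F_{25}/\F_5)$-conjugate of $h$ corresponds to $(N;v_2,v_1,v_3)$.
\item[(4)] $B_h$ is smooth if and only if $N$ is the Leech lattice, and in this case $B_h$ is projectively equivalent to $B_F$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:mass}
Put $\beta=\prod_{j=1}^{9}|\zeta(1-2j)|/2$. Then
$$\sum_{[h]}\frac1{|W_h|\,|\Aut(X,h)|}
=\beta\left(\frac{174611\,(5^{20}-1)}{79200}-\frac{(5^{10}-1)(5^9-1)}{3168}\right)=0.0849\ldots,$$
where $[h]$ runs through $\Pol/\Aut(X)$. This set has more than $1000$ elements.
\end{theorem}

We do not tabulate the classes, and we do not determine their exact number.

\medskip
Gluing a definite lattice into Niemeier lattices is a standard method; see~\cite{Kneser,Nikulin,Nishiyama}, and Degtyarev~\cite{Degtyarev} for its use on projective models. Theorem~\ref{thm:triads} is an application of it. The Leech lattice was applied to $X$ by Katsura, Kondo and Shimada~\cite{KKS}. The neighbor graph of the Niemeier lattices is due to Borcherds~\cite[Chapter 17]{CS}, and neighbors defined by Weyl vectors are studied in~\cite{CL}. The Hodge theory of a general complex form $Q$ is due to Laszlo~\cite{Laszlo}, van Geemen~\cite{vG}, and Kapustka, Kapustka and Moschetti~\cite{KKM}. For symmetric determinantal representations of smooth sextics, see~\cite{Beauville,IOOV}.

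Theorem~\ref{thm:main} requires two further ingredients. (i) We find the largest distance from the Leech lattice when the neighbor steps must keep a triad. (ii) We show that, in characteristic $5$ and for arbitrary simple singularities, every such step is realized by a form~\eqref{eq:F} or leaves the sextic unchanged.

\medskip
Section~\ref{sec:NS} contains the proof of Theorem~\ref{thm:triads}. The ingredients (i) and (ii) occupy Sections~\ref{sec:lattices} and~\ref{sec:equations}. Theorems~\ref{thm:main} and~\ref{thm:mass} are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}. No computer calculation is used.

\medskip
{\bf Notation.}
(1) The \emph{norm} of a vector $y$ is $y^2$. In a positive definite lattice a \emph{root} has norm $2$; on a $K3$ surface it has norm $-2$. The dual of a lattice $M$ is $M^\vee$.

(2) For a Niemeier lattice $N$, we write $N\rt$ for the sublattice spanned by the roots and $c=c(N)$ for the Coxeter number, with $c=0$ for the Leech lattice. We name $N$ by its root system. By~\cite[Chapter 18]{CS}, $N$ has $24c$ roots, and
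\begin{equation}\label{eq:venkov}
\sum_{r\ \mathrm{root}}(r\cdot y)(r\cdot z)=2c\,(y\cdot z).
\end{equation}

\section{The N\'eron--Severi lattice and triads}\label{sec:NS}
We prove Theorem~\ref{thm:triads}, using the gluing theory of~\cite{Nikulin}.

The lattice $\NS(X)$ is the unique even lattice of signature $(1,21)$ whose discriminant form is the anisotropic form $q_5\cong -q_5$ on $\F_5^2$. An \emph{orientation} is a choice of one of the two isotropic lines of $q_5\otimes k$. The group $\mathrm O(q_5)$ is dihedral of order $12$, and the stabilizer of an orientation is its cyclic subgroup $C_6$. The period of $X$ is an orientation, and Galois conjugation reverses it. By the Torelli theorem~\cite{Ogus}, the oriented isometry group of $\NS(X)$ is $\{\pm1\}\times(W\rtimes\Aut(X))$, where $W$ is the Weyl group. So its orbits on vectors of norm $2$ correspond to the $\Aut(X)$-orbits of nef vectors of norm $2$.

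For a nef $h$ of norm $2$, let $L_h$ be $h^\perp$ with the sign of the form changed. It lies in the genus $\GGG$ of even positive definite lattices of rank $21$ with discriminant form $\langle 1/2\rangle\oplus q_5$. Each lattice in $\GGG$ is glued to $\Z h$ in a unique way. Hence the orbits correspond bijectively to the oriented lattices in $\GGG$, and the oriented isometry group of $L_h$ is $W_h\rtimes\Aut(X,h)$.

Let $T$ be the lattice with basis $v_1,v_2,v_3$ as in a triad, and put
$$t_0=v_1+v_2+v_3,\qquad t_j=t_0-v_j\quad (j=1,2,3).$$
The three $v_i$ and the four $t_j$ represent the non-zero classes of $T/2T$. All $t_j$ have norm $6$, and for distinct $i,j\in\{1,2,3\}$ we have
\begin{equation}\label{eq:t}
t_0\cdot v_i=2,\quad t_i\cdot v_i=-2,\quad t_i\cdot v_j=3,\quad t_0\cdot t_i=4,\quad t_i\cdot t_j=1 .
\end{equation}
The group $T^\vee/T$ has order $50$ and is generated by $t_0/2$ and the $(v_i-v_j)/5$. Its form $\langle 3/2\rangle\oplus q_5$ is anisotropic, so $T$ is primitive in every even lattice containing it. The group $\{\pm1\}\times\mathfrak S_3$ acts on $T$ and maps isomorphically to $\mathrm O(q_5)$; the subgroup $C_6$ consists of the cyclic permutations and their negatives.

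Fix an orientation of $T$. An oriented $L\in\GGG$ can be glued to $T$, compatibly with the orientations, in six ways, and $C_6$ permutes them simply transitively. The result is a triad with $T^\perp=L$, and every triad arises in this way. Thus oriented lattices correspond bijectively to triads, and the oriented isometry group of $L$ is $\{\pm1\}\times\Aut(N;v_1,v_2,v_3)$.

The nef class $h$ fails to be a polarization exactly when $e^2=0$ and $e\cdot h=1$ for some $e\in \NS(X)$; see~\cite[Proposition 4.1]{Shimada}. Writing $e=h/2+y$, this says that the class of order $2$ in $L^\vee/L$ contains a vector $y$ of norm $1/2$. Equivalently, $N$ has a root $y+t_0/2$ with $y\perp T$, that is, the triad is not admissible. We apply the word admissible to $L$ as well; thus $L$ is non-admissible exactly when it has $A_1$ as an orthogonal summand. This proves the bijection and (1), (2), (3).

Suppose that $c>0$ and that no root is orthogonal to $T$. By~\eqref{eq:venkov}, the sum of $\sum_i(r\cdot v_i)^2$ over the $24c$ roots is $24c$. So each root is orthogonal to two of the $v_i$, which contradicts $\sum_r(r\cdot v_1)(r\cdot v_2)=-2c$. This gives the first assertion of (4).

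Now we count the ordered triples in the Leech lattice, using~\cite[Chapter 10]{CS}. There are $16773120$ choices for $t_3$, then $11178$ for $v_3$, and $552$ minimal vectors $v_1$ with $v_1\cdot t_3=3$. For these $552$ vectors,
$$v_1\cdot v_3+1=(v_1-t_3/2)\cdot(v_3+t_3/3)\in\{0,\pm1\}.$$
Since $\mathrm{Co}_3$ acts irreducibly on $t_3^\perp$, the squares of these numbers add up to $552\cdot\frac52\cdot\frac{10}3/23=200$. So $v_1\cdot v_3=-1$ in $352$ cases, and there are
$$16773120\cdot 11178\cdot 352=3\,|\mathrm{Co}_0|/378000$$
triples. As $|\Aut(X,h_F)|=756000$, by (2) the triad of $h_F$ accounts for all of them. \qed

\section{Neighbors of lattices}\label{sec:lattices}
\subsection{Steps}
Let $M$ be an even lattice whose discriminant is not divisible by $4$, and put $q(y)=y^2/2 \bmod 2$ on $M/2M$. A \emph{neighbor} of $M$ is an even lattice $M'\subset M\otimes\Q$ such that $M\cap M'$ has index $2$ in both. The neighbors $M^\xi$ correspond bijectively to the non-zero $\xi\in M/2M$ with $q(\xi)=0$~\cite{Kneser}. Here $M\cap M^\xi$ consists of the vectors that are even on $\xi$, and $2y\in\xi$ for all $y\in M^\xi\setminus M$.

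For a triad with $L=T^\perp$, the space $L/2L$ is the orthogonal complement of $T/2T$ in $N/2N$. So the neighbors $L^\xi$ of $L$ are the complements of $T$ in those neighbors $N^\xi$ that contain $T$. A \emph{step} is the passage from an admissible triad $(N;v_i)$ to an admissible triad $(N^\xi;v_i)$.

\begin{lemma}\label{lem:basic}
Let $(N;v_i)$ be admissible, with $c>0$.
\begin{itemize}
\item[(1)] If exactly $e$ roots are even on $\xi$, and $e<16c$, then $c(N^\xi)=2-c+e/8$.
\item[(2)] At most $12c$ classes $\xi$ give a non-admissible triad $(N^\xi;v_i)$. The triad is admissible if $c(N^\xi)\le2$, or if all roots of $N^\xi$ lie in $N$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) By~\eqref{eq:venkov}, a vector of norm $4$ is odd on at most $8c$ roots, so $\xi$ contains no such vector. Hence the odd unimodular lattice containing $N\cap N^\xi$ has no vector of norm $1$. By Borcherds' formula~\cite[Chapter 17]{CS}, its number of roots is $e=8(c+c(N^\xi)-2)$.

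(2) Let $r\in N^\xi$ be a root with $r\cdot v_i=1$ for all $i$. Then $r\notin N$. Hence $\xi\equiv t_0+\alpha$, where $\alpha=2r-t_0$ is a root of $N$, and there are $12c$ pairs $\pm\alpha$. Moreover $r$ and $t_0-r$ span an $A_2$, so $c(N^\xi)\geq 3$.
\end{proof}

\subsection{Averaging over all neighbors}
\begin{lemma}\label{lem:average}
Every admissible triad with $0<c\le18$ has a step with $c(N^\xi)<2+c/2$.
\end{lemma}
\begin{proof}
Put $Z=T+2N$, and let $n(y)$ be the number of pairs of opposite roots in $y+Z$. We first find a root $r$ with $n(r)>n(0)$.

A root $\alpha\in Z$ is congruent to some $t_j$ modulo $2N$. Then $r=(t_j+\alpha)/2$ and $r'=(t_j-\alpha)/2$ are roots, and both have product $3$ with $t_j$. Roots that are congruent modulo $2N$ agree up to sign, so $n(0)\le 4$. If $n(0)=0$, any root will do. If $n(0)=1$, then $r$ and $r'$ show that $n(r)\ge2$. For the other cases put $\pi(y)=(y\cdot v_1,y\cdot v_2,y\cdot v_3)$.

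Suppose that some root $r$ has $r\cdot t_0=3$. A root has product at most $2$ with $v_i$ and at most $3$ with $t_j$. By admissibility, $\pi(r)=(2,1,0)$ after renumbering. With $r'=t_0-r$, the vectors
$$r,\quad r',\quad v_1-r,\quad v_3-r',\quad 2r-r'-v_1$$
are roots in $r+Z$. Their images under $\pi$ are $(2,1,0)$, $(0,1,2)$, $(2,-2,-1)$, $(-1,-2,2)$, $(0,2,-1)$. So $n(r)\ge5$.

Suppose that there is no such root and $n(0)\geq2$. Then $n(0)\le3$, and we may assume $t_1=r+r'$ as above. Neither $r$ nor $r'$ is orthogonal to $v_1$, so we may assume $\pi(r)=(-1,2,1)$ and $\pi(r')=(-1,1,2)$. Thus $\alpha=r-r'$, and likewise each root in $Z$, is orthogonal to $t_0$. By~\eqref{eq:t}, $\alpha$ has odd product with another root of $Z$, and the two span an $A_2$. The orbit of $r$ under its Weyl group gives three roots in $r+Z$ having product $2$ with $t_0$. The root $v_2-r$ has product $0$ with $t_0$. So $n(r)\ge4$.

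Now let $I=\{\xi\in L/2L\mid q(\xi)=0\}$. The radical of $L/2L$ is spanned by $t_0$, and $q(t_0)=1$; hence $|I|=2^{20}$. The mean of $(-1)^{\xi\cdot y}$ over $I$ is $1$ for $y\in Z$. For $y\in N\setminus Z$ it equals the normalized Gauss sum $2^{-21}\sum_{\xi\in L/2L}(-1)^{q(\xi)+\xi\cdot y}$, whose absolute value is at most $2^{-10}$. Put $\sigma(\xi)=\sum_{\alpha}(-1)^{\xi\cdot\alpha}$, summed over the $12c$ positive roots. The mean of $\sigma(\xi)(1-(-1)^{\xi\cdot r})$ over $I$ is then at most
$$n(0)-n(r)+24c\cdot 2^{-10}<-1/2 .$$
By Lemma~\ref{lem:basic}(2), the non-admissible $\xi$ contribute at least $-2(12c)^2/2^{20}>-1/10$ to this mean. So some admissible $\xi$ has $\sigma(\xi)<0$, and Lemma~\ref{lem:basic}(1) applies with $e=12c+\sigma(\xi)$.
\end{proof}

\subsection{Neighbors defined by Weyl vectors}
Let $c>0$. The Weyl vector $\rho$ of a chamber of $N\rt$ lies in $N$ and has norm $2c(c+1)$; see~\cite{CL}. So $N^\rho$ is defined. We choose the chamber uniformly at random, and denote by $b(y)$ the mean of $(-1)^{\rho\cdot y}$. The probability that $T\subset N^\rho$ is
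\begin{equation}\label{eq:prob}
\frac18\Bigl(1+\sum_{i=1}^3 b(v_i)+\sum_{j=0}^3 b(t_j)\Bigr).
\end{equation}
We have $b(y)=\prod_R b_R(y_R)$, where $R$ runs through the components of $N\rt$, $y_R\in R^\vee$ is the projection of $y$, and $b_R(z)$ is the mean of $\exp(\pi \sqrt{-1}\,\rho_R\cdot z)$. The factors we need are as follows.
\begin{itemize}
\item For $A_{2m}$, $\rho_R$ is a permutation of $(-m,\dots,m)$. Represent $z$ by an integer vector with an even number $2j$ of odd entries. Then $b_R(z)=(-1)^j\binom mj/\binom{2m+1}{2j}$.
\item For $D_{2m}$, $\rho_R$ is a signed permutation of $(0,\dots,2m-1)$. If $z\in D_{2m}$ has $2j$ odd entries, then $b_R(z)=(-1)^j\binom mj/\binom{2m}{2j}$. If $z\notin D_{2m}$, then $b_R(z)=0$.
\item For $E_8$, $\rho_R\bmod 2$ runs through the $135$ non-zero classes with $q=0$. For $z\notin 2E_8$ we get $b_R(z)=7/135$ if $q(z)=0$, and $b_R(z)=-1/15$ otherwise.
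\end{itemize}
We call a triad \emph{special} if some $t_j$ is even on all roots of $N$.

\begin{lemma}\label{lem:weyl}
For each arrow in
\begin{gather*}
D_{24}\to D_{12}^2\to D_6^4\to A_3^8,\qquad A_{24}\to A_{12}^2\to A_6^4\to A_3^8,\\
E_8^3\to D_8^3,\qquad D_{16}E_8\to D_8^3\to D_4^6,
\end{gather*}
every admissible non-special triad of the source type has a step to the target type. Among the source types, only $D_6^4$ can carry a special triad, and the step $D_{12}^2\to D_6^4$ can be chosen with non-special target.
\end{lemma}
\begin{proof}
For the sources of type $A$, the index $[N:N\rt]$ is odd, so a special triad would have $t_j\in2N$. For the other sources except $D_6^4$, all norms in $(N\rt)^\vee$ are integers, whereas $(t_j/2)^2=3/2$. So these types carry no special triad.

For each component $R$ of a source, the formulas give $|b_R(z)|\le1/5$ for $z\notin2R^\vee$. Hence $b(t_j)\ge-1/5$. We claim that $b(v)\geq-1/25$ whenever $v^2=4$. If $v\in N\rt$, the formulas give $b(v)>0$. Otherwise $v$ has product $0$ or $\pm1$ with each root, so no non-zero $v_R$ lies in $2R^\vee$. For the sources with a component of type $D$ we then have $b(v)=0$. For $A_6^4$ and $A_{12}^2$ at least two $v_R$ are non-zero. For $A_{24}$ we have $j=10$ and $b(v)>0$. This proves the claim, and~\eqref{eq:prob} is at least $1/100$.

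The roots of $A_{2m}$, $D_{2m}$, $E_8$ that are even on $\rho$ form $A_mA_{m-1}$, $D_m^2$, $D_8$, respectively. By Lemma~\ref{lem:basic}(1), $N^\rho$ has the stated type, and all its roots lie in $N$ unless the source is of type $A$. For type $A$, the class of $\rho$ is uniformly distributed on $35^4$, $1716^2$ or $\binom{25}{12}$ classes. So by Lemma~\ref{lem:basic}(2) a non-admissible target has probability less than $300/10^6$.

Finally let $N=D_{12}^2$. Each $t_j$ is odd on some root, say in the component $R$. If $t_j$ is even on all roots of $N^\rho$, then $t_j$ and $\rho$ define the same sublattice $D_6^2$ of index $2$ in $R$. There are $462$ such sublattices, all equally likely. So a special target has probability at most $4/462<1/100$.
\end{proof}

\begin{lemma}\label{lem:A2}
Every admissible triad of type $A_2^{12}$ has a step to a non-special triad of type $A_1^{24}$.
\end{lemma}
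\begin{proof}
In each component exactly one pair of roots is even on $\rho$, so $N^\rho=A_1^{24}$. We have $b(y)=(-1/3)^{a(y)}$, where $a(y)$ counts the $R$ with $y_R\notin 2R^\vee$. The glue code is the ternary Golay code. Hence $a(v_i)\in\{2,6\}$ and $b(v_i)>0$. Also $a(t_j)\in\{1,3\}$ if $t_j\in N\rt$, and $a(t_j)\ge5$ otherwise.

Let $p_j$ be the probability that $t_j\in(N^\rho)\rt$. In that event $t_j$ is even on all roots of $N\cap N^\rho$, so $p_j\le3^{-a(t_j)}$. Moreover $t_j$ is then a sum of three orthogonal roots of $N^\rho$. One of them lies in $N$, and it has product $2$ with $t_j$. If $a(t_j)=1$, then $t_j$ lies in one component and $t_j\cdot N\rt=3\Z$, so $p_j=0$. Therefore $b(t_j)-8p_j$ is at least $-1/3$ if $t_j\in N\rt$, and at least $-1/27$ otherwise. If $T\not\subset N\rt$, at most two $t_j$ lie in $N\rt$, because any three span $T\otimes\Z[1/2]$. Then~\eqref{eq:prob} exceeds $\sum p_j$, and we are done.

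Let $T\subset N\rt$. By~\eqref{eq:t}, no $t_j$ lies in one component. Each $v_i$ is a sum of two roots from different components. Two of the $v_i$ cannot share both components, since their sum would then lie in one. So either one component is shared by all three $v_i$, or three components are shared in pairs. In both cases we can choose $\rho$ even on the two summands of $v_1$ and odd on the other four summands. Then $T\subset N^\rho$, and each $t_j$ has a component that is a root odd on $\rho$. So $t_j$ is odd on the root of that component which lies in $N^\rho$.
\end{proof}

\begin{lemma}\label{lem:A1}
A non-special triad of type $A_1^{24}$ has a step to the Leech lattice. A special one has a step to a non-special one.
\end{lemma}
\begin{proof}
Let $\pm r_1,\dots,\pm r_{24}$ be the roots, and let $\bar y$ be the Golay word of $y\in N$. Here special means that some $t_j$ lies in $N\rt$. We have $b(y)=0$ if $\bar y\ne0$, and $b(v_i)=1$ if $\bar v_i=0$. So~\eqref{eq:prob} is positive in the non-special case, and $c(N^\rho)=0$.

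In the special case, all products in $T\cap N\rt$ are even. By~\eqref{eq:t}, this group is generated modulo $2T$ by the $t_j$ that it contains, and there are one or two of them. We may assume that their supports are $\{1,2,3\}$, or $\{1,2,3\}$ and $\{1,2,4\}$. The number of octads meeting the union of the supports exactly in $\{1\}$ is $120$ or $80$, respectively~\cite[Chapter 10]{CS}. A non-zero word is disjoint from at most $30$ octads. Since $3\cdot30+7<120$ and $2\cdot 30+7<80$, one of these octads $O$ meets every non-zero $\bar t_j$ and differs from $\bar y$ for all $y\in T$.

Put $\xi=\frac12\sum_{l\notin O}\pm r_l$. It is even on $T\cap N\rt$. The words $\bar y$ with $y\in T$ restrict injectively to the complement of $O$, so the signs can be chosen to make $\xi$ even on $T$. By Lemma~\ref{lem:basic}, $N^\xi=A_1^{24}$. If $\bar t_j\ne0$, then $t_j$ is odd on some $r_l$ with $l\in O$. If $\bar t_j=0$, then $t_j=\pm r_1+y$, where $y$ is a sum of two roots with indices outside $O$. A root of $N^\xi$ outside $N$ has the form $\frac14\sum_{l\notin O}\pm r_l$. So no root of $N^\xi$ has product $2$ with $y$, and $t_j\notin(N^\xi)\rt$.
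\end{proof}

\subsection{The distance from the Leech lattice}
\begin{proposition}\label{prop:six}
Every admissible triad reaches the Leech lattice in at most six steps. There is an admissible $L\in\GGG$ with root system $D_{18}$ that cannot be changed into a lattice without roots by passing to a neighbor at most five times.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:A2} and~\ref{lem:A1}, two steps suffice if $c\le3$. By Lemma~\ref{lem:average}, three, four, five and six steps suffice for $c\le4$, $c\le6$, $c\le10$ and $c\le18$, respectively. The remaining types are $D_{12}^2$, $A_{24}$, $D_{24}$, $E_8^3$ and $D_{16}E_8$. By Lemma~\ref{lem:weyl}, the first three reach $c=4$ in at most three steps, and the last two reach $c=6$ in two steps.

For the second assertion take $N$ of type $D_{24}$, with roots $\pm e_i\pm e_j$, and
$$v_1=-e_1+e_2+e_3+e_4,\quad v_2=e_1-e_2+e_3+e_5,\quad v_3=e_1+e_2-e_3+e_6 .$$
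No root has product $3$ with $t_0=e_1+\dots+e_6$, so the triad is admissible. The roots of $L=T^\perp$ form $D_{18}$. Suppose that at most five passages lead from $L$ to a lattice without roots. The corresponding chain of Niemeier lattices ends with the Leech lattice, by Theorem~\ref{thm:triads}(4). Its intersection $M$ contains $T$ and has no roots, and the order of $G=N/M$ divides $32$.

Since $v_1-v_2=2(e_2-e_1)+(e_4-e_5)$, the image of $e_4-e_5$ in $G$ is a non-zero element of $2G$. The same holds for $e_5-e_6$ and for their sum $e_4-e_6$. Hence $|2G|\ge4$, and the $2$-torsion subgroup $G[2]$ has order at most $8$.

The $48$ vectors $\pm e_i-e_1$ have distinct images in $G$, except that the two with index $i$ coincide if $2e_i\in M$. For the indices with $2e_i\in M$, the images of $e_i-e_1$ lie in one coset of $G[2]$, so there are at most $8$ such indices. Thus $|G|\ge40$, a contradiction.
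\end{proof}

\section{Explicit defining equations}\label{sec:equations}
In this section we translate neighbors into links.

\begin{proposition}\label{prop:link}
Let $h\in\Pol$.
\begin{itemize}
\item[(1)] A simple sextic linked to $B_h$ is projectively equivalent to some $B_{h'}$, where $L_{h'}$ is isometric to a neighbor of $L_h$.
\item[(2)] For each admissible neighbor $L'$ of $L_h$ there is $h'\in\Pol$ such that $L_{h'}\cong L'$, and $B_{h'}$ is linked or projectively equivalent to $B_h$.
\end{itemize}
\end{proposition}

We work over the Witt ring $W(k)$, and identify the algebraic closure of its fraction field with $\C$. Let $\SSS\subset\P^{27}$ be the open subscheme of simple sextics. Let $\UUU\subset\P^{35}$ be the open subscheme of forms $Q$ for which $\Delta_1Q$ and $\Delta_2Q$ are simple. Let $\CCC$ be the closure of the image of
$$\Delta=(\Delta_1,\Delta_2):\UUU\to\SSS\times\SSS .$$
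Below, $A$ is a complete discrete valuation ring over $W(k)$ with fraction field $K$ of characteristic $0$, and we replace it by finite extensions freely. The double plane of an $A$-point of $\SSS$ has a simultaneous resolution, which is an algebraic space~\cite{Artin}. Since its special fiber is not ruled, \cite{MM} gives:
\begin{equation}\label{eq:sep}
\text{a projective equivalence over $K$ between points of $\SSS(A)$ lies in $\PGL_3(A)$.}
\end{equation}

\subsection{Complex $K3$ surfaces}\label{subsec:complex}
Let $(Y,h)$ be a complex $K3$ surface with a nef class of norm $2$, and let $P=h^\perp\subset H^2(Y,\Z)$. The neighbors $P^\xi$ are indexed by the non-zero classes $\xi\in P/2P^\vee$, and the monodromy group permutes them transitively. With the induced Hodge structure, $P^\xi$ belongs to a unique pair $(Y',h')$, which we call a neighbor of $(Y,h)$. We get a Hodge isometry $\psi:H^2(Y,\Q)\to H^2(Y',\Q)$ with $\psi(h)=h'$. We use two known results.

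(a) Let $Q_x$ be the matrix of $Q$ as a quadratic form in $y$. Every line bundle $\eta$ of order $2$ on a general sextic is the cokernel of some $Q_x:\OOO(-4)^3\to\OOO(-2)^3$, and $Q$ is unique up to $\GL_3$~\cite{Beauville,vG}. For very general $Q$, the primitive cohomology of the fourfold $w^2=Q$ is, up to sign, a Hodge sublattice of index $2$ in the lattices $P$ of both $\Delta_1Q$ and $\Delta_2Q$, and the two $K3$ surfaces are not isomorphic; see~\cite{Laszlo}, \cite[9.8]{vG} and~\cite[Section 2]{KKM}.

These two surfaces are therefore neighbors. We obtain a monodromy-equivariant map $\eta\mapsto\xi(\eta)$ over the space of smooth sextics. The pairs of simple sextics whose $K3$ surfaces are neighbors form an irreducible closed set of dimension $27+8$. Hence this set is $\CCC(\C)$.

(b) By transitivity $\xi$ contains a vector of norm $-4$, and for suitable markings $\psi$ is the reflection in this vector. By~\cite{Buskin} and~\cite[Section 1]{Huybrechts}, $\pm\psi$ is then induced by the class $\mathrm{ch}_2-c_1^2/2r$ of a twisted perfect complex $\mathcal E$ of rank $r=\pm2$ on $Y\times Y'$. So $\pm4\psi$ is induced by the integral algebraic cycle $c_2(\mathcal E^\vee\otimes\mathcal E)$.

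\subsection{Reduction modulo $5$}
Let $A$ be finite over $W(k)$. Suppose that $Y$ and $Y'$ have smooth proper models over $A$, with special fibers $X$ and $X'$. Let $\psi$ come either from a neighbor or from an isomorphism $Y\cong Y'$. We specialize the cycle inducing $4\psi$, and its transpose. This yields an isometry
\begin{equation}\label{eq:psi}
\psi_0:\NS(X)\otimes\Z[1/2]\to\NS(X')\otimes\Z[1/2]
\end{equation}
which agrees with $\psi$ on $2$-adic cohomology. So $X'$ is supersingular with Artin invariant $1$, and $X'\cong X$. We have $\NS(X)\otimes\Z_2=H^2(Y,\Z_2)$, and similarly for $X'$. Hence $\psi_0$ is integral in the case of an isomorphism, and it maps $L_h^\xi$ onto $L_{h'}$ in the case of a neighbor.

\begin{lemma}\label{lem:reduction}
Let $h\in\Pol$. If $(B_h,B')\in\CCC(k)$, then $B'$ is projectively equivalent to some $B_{h'}$, with $L_{h'}$ isometric to a neighbor of $L_h$. Every admissible neighbor of $L_h$ occurs in this way.
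\end{lemma}
\begin{proof}
Since $\CCC$ is flat over $W(k)$, the point lifts to $\CCC(A)$. The first assertion follows from (a), simultaneous resolution and~\eqref{eq:psi}.

Let $L_h^\xi$ be admissible. Choose a primitive sublattice of $\NS(X)$ of rank at most $10$ that contains $h$, an ample class, a hyperbolic plane, a representative of $\xi$, and a vector that is odd on $\xi$. By~\cite[Proposition A.1]{LO}, $X$ lifts together with this sublattice over some $A$. Let $Y$ be the generic fiber, and let $(Y',h')$ be the neighbor of $(Y,h)$ given by $\xi$. The transcendental lattice of $Y$ is even on $\xi$, so it is contained in that of $Y'$. If the inclusion were strict, $\xi$ would have a transcendental representative, which is impossible because $\xi$ is odd on an algebraic class. Since $\NS(Y)$ contains a hyperbolic plane, \cite[Theorem 1.14.4]{Nikulin} and the Torelli theorem give $Y'\cong Y$. So $Y'$ has a smooth model.

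Let $H$ be ample on $Y'$. Only finitely many roots $r$ of the special fiber have $r\cdot h'<0\le r\cdot H$. So, for large $n$, $r\cdot h'<0$ implies $r\cdot(nh'+H)<0$. By~\eqref{eq:psi}, this implication holds on every smooth model. By the existence and termination of flops~\cite[Section 4]{LM}, there is a smooth model on whose special fiber $nh'+H$ is nef. Then $h'$ is nef on this special fiber. By~\eqref{eq:psi}, $L_{h'}\cong L_h^\xi$, so $h'\in\Pol$. The higher cohomology of the positive multiples of $h'$ vanishes, and hence the sextic of $(Y',h')$ reduces to $B_{h'}$. By (a), $(B_h,B_{h'})\in\CCC(k)$.
\end{proof}

\subsection{The points of $\CCC$ outside the image of $\UUU$}
\begin{lemma}\label{lem:boundary}
For $(B_h,B')\in\CCC(k)$, one of the following holds.
\begin{itemize}
\item[(i)] The pair lies in $\Delta(\UUU)$.
\item[(ii)] $B'$ is projectively equivalent to $B_h$.
\item[(iii)] The pair is the reduction of the two branch curves of a smooth $K3$ surface $\{\ell_1=Q=0\}\subset\P^2\times\P^2$ in characteristic $0$.
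\end{itemize}
\end{lemma}
\begin{proof}
\emph{Step 1: reduction to a divisor.}
Let $\widetilde\CCC$ be the normalization of $\CCC$ in the function field of $\UUU$. The preimage under $\Delta$ of a standard affine chart of $\P^{27}\times\P^{27}$ is cut out by the complement of a hypersurface in $\P^{35}$. So $\UUU\to\widetilde\CCC$ is affine and birational.

Assume that (i) fails, and let $z\in\widetilde\CCC$ lie over our pair. A normal noetherian domain is the intersection of its localizations at the primes of height one. Hence $z$ lies on a prime divisor $D$ whose generic point is not in the image of $\UUU$. By Lemma~\ref{lem:reduction} and Theorem~\ref{thm:triads}, the fiber of the first projection $\CCC\to\SSS$ over $B_h$ is a finite union of $\PGL_3$-orbits. So the image of $D$ in $\SSS$ has codimension at most $1$.

Let $B$ be the sextic at the geometric generic point of this image. Either $B$ is the generic sextic in characteristic $0$ or $5$, or it is the generic member of a $26$-dimensional family in characteristic $0$. In particular, $B$ is smooth, or it is the generic sextic with one node.

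\emph{Step 2: a self-dual sheaf.}
Let $A$ dominate the local ring of $D$. We have a form $Q$ over $K$, and a sextic $\mathcal B\subset\P^2_A$ with generic fiber $\Delta_1Q=0$ and special fiber $B$. After extending $A$, the \'etale double cover given by the cokernel $\eta_K$ of $Q_x$ extends over $\mathcal B\setminus\mathrm{Sing}\,B$, by Abhyankar's lemma and purity. So $\eta_K$ extends to a symmetrically self-dual reflexive sheaf $\eta_A$ on the normal Gorenstein surface $\mathcal B$. Its restriction $\eta$ to $B$ is torsion-free of rank one and self-dual. We have
$$\chi(\eta(n))=6n-9,\qquad h^1(\eta(n))=h^0(\eta(3-n)).$$

\emph{Step 3: the case $H^0(\eta(1))=0$.}
Each $\eta(n)$ has cohomology in only one degree, so $\bigoplus_n H^0(\eta_A(n))$ commutes with reduction. As $\eta$ is $3$-regular and self-dual, its minimal resolution has the form
$$0\to\OOO(-4)^3\oplus\OOO(-3)^m\to\OOO(-2)^3\oplus\OOO(-3)^m\to\eta\to0,$$
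and it lifts to $\eta_A$. Since $2$ is invertible, the matrix can be made symmetric over $A$, as in the proof of~\cite[Theorem B]{Beauville}. It is the matrix of a form
$$F=Q'+2\sum_{i=1}^m w_i\ell_i+a(w),$$
where the quadratic form $a$ reduces to $0$. Over $K$, eliminating $w$ gives $Q$ up to $\GL_3$. Hence $\Delta_2F$ and $\Delta_2Q$ are projectively equivalent over $K$.

Let $F_0$ be the reduction of $F$. If $m\ge3$, then $\Delta_1F_0$ is a square or zero. If $m=2$, it lies in the square of the ideal of maximal minors of a $2\times 3$ matrix of linear forms, so the singular scheme of $B$ has length at least $3$. Thus $m\le1$. The automorphisms of $\eta$ are scalars, so $\PGL_3$, acting on $y$, moves $F_0$ in an orbit of dimension $8$. For $m=1$ this remains true modulo multiples of $\ell_1$.

Let $m=0$. In each characteristic, the complement of $\UUU$ in $\P^{35}$ has codimension at least $2$. Indeed, the $2$-jet of $Q_x$ at a given point is an arbitrary $2$-jet of symmetric matrices. A singularity of the determinant other than a node imposes $1+2+1$ conditions in corank $1$, at least $3+1$ in corank $2$, and $6$ in corank $3$. As $33-8<26$, we get $F_0\in\UUU$. By~\eqref{eq:sep}, $Q\in\UUU(A)$, contrary to the choice of $D$.

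Let $m=1$. The pairs $(\ell_1,Q'\bmod\ell_1)$ form a $\P^{26}$-bundle over $\P^8$. As $34-8=26$, the characteristic is $0$ and $F_0$ is generic up to $\PGL_3$. So $\{\ell_1=Q'=0\}$ is smooth, and $\Delta_2F_0$ is simple by the symmetry between $x$ and $y$. By~\eqref{eq:sep}, a general point of $D$ is the pair of branch curves of such a surface. Lifting $z$ to such a point gives (iii).

\emph{Step 4: the case $H^0(\eta(1))\ne0$.}
The square of a non-zero section $s$ of $\eta(1)$ is a quadratic form $f_2\neq 0$.

Suppose that $f_2$ is reduced. As $h^0(\eta(2))\ge4$, there is a section $s'$ of $\eta(2)$ that is not a multiple of $s$. Put $f_3=ss'$ and $f_4=s'^2$. The form $f_3^2-f_2f_4$ vanishes on $B$, and it is non-zero because $f_2\nmid f_3$. Such sextics form an irreducible family of dimension at most $26$, whose general member is smooth. So the characteristic is $0$, and $B$ is the generic member. The Picard lattice of its $K3$ surface is $\Z h\oplus\Z u$ with $u^2=-4$, where $h\pm u$ are the components over the conic $f_2=0$. No other reduced conic splits, so $\eta$ is determined by $B$.

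Suppose that $f_2=l^2$. Then $s/l$ identifies $\eta$ with a fractional ideal equal to its own dual. Such an ideal is $\OOO_B$ at smooth points. At a node it lies between the conductor and the normalization, and it is generated by $(1,\pm1)$. We cannot have $\eta\cong\OOO_B$, since $\eta_K$ has order $2$. So $B$ is nodal, and $\eta$ is the line bundle obtained by gluing with $-1$ at the node. In this case let $u$ be the class of the exceptional curve, so that $u^2=-2$.

In both cases $B$ is generic on the divisor where $u\in P$ is algebraic, and $\eta$ is a line bundle of order $2$ determined by $B$. It extends uniquely to nearby curves. So the class $\xi(\eta)$, which gives the second $K3$ surface at a general point of $D$, is invariant under the monodromy along that divisor. This monodromy contains the reflections in all roots of $u^\perp\subset P$. These roots span $u^\perp$, which contains a hyperbolic plane and an orthogonal $E_8$. Hence $\xi(\eta)$ is even on $u^\perp$, and $\xi(\eta)\equiv u\bmod 2P^\vee$.

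If $u^2=-2$, then $u$ lies in $P^{\xi}$ and is even on it. So $(h'+u)/2$ is an isotropic algebraic class of degree $1$ on $Y'$, which is impossible for the double plane of a simple sextic. Thus $u^2=-4$, and the reflection in $u$ is a Hodge isometry $P\to P^\xi$. The two sextics are then projectively equivalent at the generic point of $D$, and (ii) follows from~\eqref{eq:sep}.
\end{proof}

\subsection{Polarizations with intersection number $4$}
\begin{lemma}\label{lem:four}
If $h,h'\in\Pol$ and $h\cdot h'\le4$, then $h=h'$, or $B_h$ and $B_{h'}$ are linked.
\end{lemma}
\begin{proof}
By the Hodge index theorem $h\cdot h'\geq2$, with equality only if $h=h'$. If $h\cdot h'=3$, then $h'-h$ is a root that is positive on $h$ and negative on $h'$, which is impossible. So let $h\cdot h'=4$, and let $\Sigma$ be the image of $X$ in $\P^2\times\P^2$. We have $h^0(h+h')=8$ and $h^0(2h+2h')=26$.

Suppose that $X\to\Sigma$ is birational. Since $9>8$, a bilinear form $\ell_1$ vanishes on $\Sigma$. It is irreducible, because $\Sigma$ dominates both factors. Since $36-9>26$, a form $Q$ not divisible by $\ell_1$ also vanishes on $\Sigma$. The surfaces $\Sigma$ and $\{\ell_1=Q=0\}$ both have multidegree $(2,4,2)$, so they are equal as cycles. Put $F=Q+2w_1\ell_1$.

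Otherwise $X\to\Sigma$ has degree $2$, and $\Sigma$ is the graph of a quadratic Cremona transformation. Such a graph is the blow-up of a non-collinear curvilinear scheme of length $3$, and it is a normal complete intersection $\ell_1=\ell_2=0$. So the part of $H^0(h+h')$ invariant under the covering involution has dimension $7$, and there is a non-zero anti-invariant section. Its square is the restriction to $\Sigma$ of a form $Q$. Put $F=Q+2w_1\ell_1+2w_2\ell_2$.

In both cases, the function field of $X$ is obtained from that of the $i$th plane by adjoining a square root of the dehomogenized $\Delta_iF$. As $B_h$ and $B_{h'}$ are reduced of degree $6$, they are the curves $\Delta_1F=0$ and $\Delta_2F=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:link}]
(1) The two determinants of $F+\varepsilon\sum w_i^2$ are $\varepsilon^m$ times those of $Q-\varepsilon^{-1}\sum\ell_i^2$. So a linked pair lies in $\CCC(k)$, and Lemma~\ref{lem:reduction} applies.

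(2) Lemma~\ref{lem:reduction} gives $h'$ with $L_{h'}\cong L'$ and $(B_h,B_{h'})\in\CCC(k)$. In cases (i) and (ii) of Lemma~\ref{lem:boundary} we are done. In case (iii), the two sextics give two smooth models of one $K3$ surface, on which the two polarizations have intersection number $4$. By~\eqref{eq:psi}, $\psi_0^{-1}(h')$ is a vector of $\NS(X)$ that has product $4$ with $h$. Let $h''$ be the nef vector in its orbit under the Weyl group. Then $h\cdot h''\le4$ and $L_{h''}\cong L'$. So $h''\in\Pol$, and Lemma~\ref{lem:four} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}
Clearly (iii) implies (ii), and (ii) implies (i) by Proposition~\ref{prop:link}(1).

Let $h\in\Pol$. Proposition~\ref{prop:six} gives a chain of at most six admissible neighbors leading from $L_h$ to a lattice without roots. Applying Proposition~\ref{prop:link}(2) along it, we join $B_h$ by at most six links to a smooth $B_{h'}$. By Theorem~\ref{thm:triads}(4), $B_{h'}$ is projectively equivalent to $B_F$. So (i) implies (iii).

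Finally, let $h$ correspond to the triad with root system $D_{18}$ in Proposition~\ref{prop:six}. By Proposition~\ref{prop:link}(1), at most five links from $B_h$ to $B_F$ would give a chain of at most five neighbors from $L_h$ to a lattice without roots. No such chain exists. \qed

\begin{remark}
This last model lies far outside the range of~\cite{Shimada}. The projection of $h_F$ to $L_h\otimes\Q$ has norm $(h\cdot h_F)^2/2-2$, and it has non-zero integral product with each root of $D_{18}$. Its norm is therefore at least $1785$, the norm of the Weyl vector. So $h\cdot h_F\ge60$ for every $h$ in the class.
\end{remark}

\section{Proof of Theorem~\ref{thm:mass}}\label{sec:proof2}
The non-admissible lattices in $\GGG$ are the $A_1\oplus M$, where $M$ runs through the genus of even positive definite lattices of rank $20$ with discriminant form $q_5$. Both genera consist of maximal lattices. Shimura's mass formula~\cite{GHY} gives their masses $\sum1/|\mathrm O(\cdot)|$ as
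$$m_{21}=\beta\,\frac{|\zeta(-19)|}2\cdot\frac{5^{20}-1}{2(5+1)},\qquad
m_{20}=\beta\,\frac{|\zeta(-9)|}2\cdot\frac{(5^{10}-1)(5^9-1)}{2(5+1)} .$$
Here $|\zeta(-19)|=174611/6600$, $|\zeta(-9)|=1/132$ and $\beta=4.042\ldots\times10^{-16}$. Each lattice has two orientations, and $|\mathrm O(A_1\oplus M)|=2|\mathrm O(M)|$. By Section~\ref{sec:NS}, the sum in the theorem is $2m_{21}-m_{20}$, which is the stated value.

Let $n_1$ and $n_2$ be the numbers of subsystems of types $A_1$ and $A_2$ in the root system of $L_h$. Then
\begin{equation}\label{eq:W}
|W_h|\ge2^{n_1}(3/4)^{n_2}.
\end{equation}
It is enough to check this for an irreducible system with Coxeter number $c$, where $n_2=n_1(c-2)/3$. The right-hand side is less than $1$ if $c\ge10$, and the cases $A_1,\dots,A_8,D_4,D_5$ are immediate.

Siegel's formula~\cite{Siegel} expresses the weighted means of $2n_1$ and $12n_2$ over $\GGG$ as products of local densities. The archimedean factors are
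$$\mu=\frac{(2\pi)^{21/2}}{\Gamma(21/2)\sqrt{50}}=29.99\ldots\qquad\text{and}\qquad
\mu\cdot\frac{(2\pi)^{10}(3/4)^9}{10\cdot 9!}=59.5\ldots .$$
The bilinear form has rank at least $19$ modulo each prime $p$. Counting points on the quadrics modulo $p$ shows that each $p$-adic density differs from $1$ by less than $p^{-7}$. So each product of $p$-adic densities lies between $0.99$ and $1.01$. The non-admissible lattices carry less than $3\cdot10^{-5}$ of the mass of $\GGG$, and $n_1\le552$ always. Over the admissible lattices, the mean of $n_1$ is therefore at least $14.8$, and the mean of $n_2$ is at most $5.1$.

Since $|\Aut(X,h)|\geq2$, Jensen's inequality and~\eqref{eq:W} give
$$|\Pol/\Aut(X)|\ \ge\ 2\cdot0.0849\cdot2^{14.8}\,(3/4)^{5.1}\ >\ 1000 .$$
This completes the proof. \qed

\end{document}
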